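\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\trdeg}{\operatorname{tr\,deg}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{On Rational Recursive Sequences and Counting Monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rational recursive (ratrec) sequence is a component of a system of $k$
sequences that are updated together by rational functions, say of degree at
most $D$. A theorem of Clemente, Donten-Bury, Mazowiecki and Pilipczuk states
that if the initial values are independent variables, then each term is a fixed
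rational function of the $m+1$ terms before it, where $m\leq k+k^3\log(kD)$.

We give a short, self-contained proof. A single count of monomials yields both
the recursion and the bound on its depth. It replaces the three results on
subfields of rational function fields that the original proof imports. The
bound improves to $m+1\leq k+k^2\log(kD)$, and the recursion obtained never
divides by zero.
\end{abstract}

\section{Introduction}

A sequence can be specified together with auxiliary sequences, or by an equation
that mentions only its own earlier terms. For example, $a_n=2^{n(n-1)/2}$ is
produced from $a_0=b_0=1$ by the \emph{mutual recursion}
\[
  a_{n+1}=a_nb_n,\qquad b_{n+1}=2b_n,
\]
and eliminating $b_n$ gives the \emph{simple recursion}
$a_{n+2}=2a_{n+1}^2/a_n$. Every simple recursion can be made mutual by keeping
the last few terms as the state. The question is when one can go back.

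With linear updates one always can, by the Cayley--Hamilton theorem. With
polynomial updates one cannot always do so, and $n!$ is a
counterexample~\cite{CMPPS}. For rational updates, which define the
\emph{ratrec} sequences, Clemente, Donten-Bury, Mazowiecki and
Pilipczuk~\cite{CDMP} conjectured that the auxiliary sequences can always be
eliminated. Their motivation was the zeroness problem for polynomial recursive
sequences. Their main theorem \cite[Theorems~2 and~6]{CDMP} is the symbolic
version of the conjecture, in which the initial values are independent variables.

\paragraph*{Our results}
We give a simpler proof of that theorem, with $k^2$ in place of $k^3$ in the
bound. The precise statement is Theorem~\ref{thm:main}.

\begin{theorem}
A ratrec sequence of dimension $k$ and degree $D$ whose system is started at
$(x_1,\dots,x_k)$ satisfies a simple rational recursion of depth at most
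$k+k^2\log(kD)$.
\end{theorem}

Here is the idea. Suppose that in a long stretch of the sequence no term is a
rational function of the earlier ones. Then the monomials in these terms, with
suitably restricted exponents, are linearly independent, and each further term
doubles their number. After clearing denominators they must fit into a space of
polynomials in $k$ variables. Asymptotically, the dimension of this space is
controlled by the degrees of the first $k$ terms alone. So there is room for only
a few doublings.

Besides linear algebra, the proof uses only the basic properties of the
transcendence degree. It needs no separate existence argument and no structure
theory for subfields of $\Q(x_1,\dots,x_k)$.

\paragraph*{Related work}
The only earlier proof we know is the one in~\cite{CDMP}. Four of its
observations reappear here: degrees grow exponentially, polynomial relations
survive a shift, new transcendental terms stop appearing after $k$ steps, and
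each proper algebraic step contributes a factor of at least two. We prove what we
need of them, and compare the two arguments in Section~\ref{sec:comparison}.

Counting monomials is the classical way to show that $k+1$ polynomials in $k$
variables are algebraically dependent; see Perron~\cite{Perron}. Our count is a
multivariate form of the one used to bound the degree of a function field in one
variable \cite[proof of Theorem~1.4.11]{Stichtenoth}, and B\'ezout-type bounds on
field degrees are well known (see, e.g.,~\cite{UW}). The injectivity argument in
Lemma~\ref{lem:shift} is also standard \cite[Chapter~II, \S12]{ZS}. Our
contribution is to arrange the count so that it proves the whole theorem.

In control theory, the algebra and the field generated by the outputs of a
discrete-time system were studied by Sontag~\cite{Sontag79,Sontag26}. For
numerical initial values, polynomial relations between consecutive terms, not
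necessarily linear in the last term, appear in~\cite{CMPPS}. Teguia Tabuguia and
Worrell~\cite{TW} obtain relations that are linear in the last term for
P-recursive sequences; a corrected proof is given in~\cite{Teguia}.

\section{Preliminaries}

Let $\N=\{0,1,\dots\}$ and $\bx=(x_1,\dots,x_k)$, where $k\geq1$. Logarithms are
to base $2$. A rational function has \emph{degree at most $\delta$} if it is a
quotient of two polynomials of total degree at most $\delta$. Given elements
$g_1,g_2,\dots$ of $\Q(\bx)$, we write $\Q[g_1,g_2,\dots]$ for the $\Q$-algebra
and $\Q(g_1,g_2,\dots)$ for the field that they generate. The empty list
generates $\Q$.

The \emph{transcendence degree} $\trdeg S$ of a $\Q$-algebra $S\subseteq\Q(\bx)$
is the maximum size of a subset of $S$ that is algebraically independent over
$\Q$. We have $\trdeg\Q(\bx)=k$. Adjoining an element to a field raises the
transcendence degree by one if the element is transcendental over that field, and
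otherwise leaves it unchanged.

\section{Rational recursive sequences}

We work in the setting of \cite[Section~4]{CDMP}: the updates have rational
coefficients, the initial values are variables, and the system never divides by
zero.

\begin{definition}\label{def:ratrec}
Let $P_i=A_i/B_i$ for $i=1,\dots,k$, where $A_i,B_i\in\Q[\bx]$ have degree at
most $D$, and $D\geq1$. Define the \emph{states} $X_n\in\Q(\bx)^k$ by
\[
  X_0=\bx,\qquad X_{n+1}=\bigl(P_1(X_n),\dots,P_k(X_n)\bigr),
\]
where we require that $B_i(X_n)\neq0$ for all $i$ and $n$. Let $F_n$ be the first
coordinate of $X_n$. We call $(F_n)_{n\in\N}$ a \emph{symbolic ratrec sequence}
of \emph{dimension} $k$ and \emph{degree} $D$.
\end{definition}

A \emph{simple recursion of depth $m+1$} for this sequence is a rational function
$R\in\Q(y_0,\dots,y_m)$ such that, for every $n\in\N$, the value
$R(F_n,\dots,F_{n+m})$ is defined and equals $F_{n+m+1}$.

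It is not enough to check this at $n=0$. For instance, $P_1=P_2=x_2$ gives the
sequence $x_1,x_2,x_2,\dots$, and the function
\begin{equation}\label{eq:example}
  R=y_2+\frac{y_2-y_1}{y_1-y_0}
\end{equation}
satisfies $R(F_0,F_1,F_2)=F_3$ but is undefined at $(F_1,F_2,F_3)$. We shall
avoid this problem by reading off the recursion from a tail of the sequence.

\section{Counting monomials}

The following statement contains \cite[Theorem~6]{CDMP}, where the bound is
$m\leq k+k^3\log(kD)$.

\begin{theorem}\label{thm:main}
Let $(F_n)_{n\in\N}$ be a symbolic ratrec sequence of dimension $k$ and degree
$D$. There are $m\in\N$ with $m+1\leq k+k^2\log(kD)$ and $R\in\Q(y_0,\dots,y_m)$
such that
\[
  F_{n+m+1}=R(F_n,\dots,F_{n+m})\qquad\text{for all }n\in\N.
\]
The denominator of $R$ is nonzero at each of these tuples.
\end{theorem}

We start with two facts about the sequence. The count is carried out in
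Section~\ref{sec:count}, and the theorem is deduced in Section~\ref{sec:bound}.

\begin{lemma}\label{lem:iterate}
For every $j\in\N$ there are $p_j,q_j\in\Q[\bx]$ of degree at most $(kD)^j$ such
that $q_j(X_n)\neq0$ and $F_{n+j}=p_j(X_n)/q_j(X_n)$ for all $n\in\N$. In
particular, $F_j=p_j/q_j$ has degree at most $(kD)^j$.
\end{lemma}

\begin{proof}
Write the $P_i$ over the common denominator $B=B_1\cdots B_k$. Homogenise this
denominator and the $k$ numerators to degree $kD$ with a new variable $x_0$. The
resulting tuple of forms $H=(H_0,\dots,H_k)$ satisfies
$H(1,X_n)=B(X_n)\cdot(1,X_{n+1})$, and $B(X_n)\neq0$. By homogeneity, the $j$th
iterate of $H$ sends $(1,X_n)$ to a nonzero multiple of $(1,X_{n+j})$. Let $q_j$
and $p_j$ be the first two components of this iterate, with $x_0=1$.
\end{proof}

In the example above, the shift $F_j\mapsto F_{j+1}$ sends the nonzero element
$F_1-F_0$ to zero. This cannot happen once a few initial terms are dropped.

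\begin{lemma}\label{lem:shift}
There is $s\in\{0,\dots,k\}$ such that $F_s,\dots,F_k$ are algebraically
dependent over $\Q$ and the field $\Q(F_s,F_{s+1},\dots)$ has an endomorphism
$\sigma$ with $\sigma(F_j)=F_{j+1}$ for all $j\geq s$.
\end{lemma}

\begin{proof}
Let $S_j=\Q[F_j,F_{j+1},\dots]$. By Lemma~\ref{lem:iterate} with $n=1$, we may
substitute $X_1$ for $\bx$ in $F_j=p_j/q_j$, and the result is $F_{j+1}$. This
substitution is therefore a $\Q$-algebra homomorphism $\sigma\colon S_0\to S_0$
with $\sigma(S_j)=S_{j+1}$.

Since $k\geq\trdeg S_0\geq\trdeg S_1\geq\cdots$, there is a least $s$ with
$\trdeg S_s=\trdeg S_{s+1}$, and this common value $r$ satisfies
$0\leq r\leq k-s$. Hence $s\leq k$, and the $k-s+1$ terms $F_s,\dots,F_k$ are
algebraically dependent.

It remains to show that $\sigma$ is injective on $S_s$, for then it extends to
the field of fractions. Choose $t_1,\dots,t_r\in S_s$ whose images under $\sigma$
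are algebraically independent. Let $0\neq a\in S_s$. Then $Z(a,t_1,\dots,t_r)=0$
for some nonzero $Z\in\Q[y_0,\dots,y_r]$. After cancelling a power of $a$, we may
assume that $Z(0,y_1,\dots,y_r)\neq0$. Now
\[
  Z(\sigma a,\sigma t_1,\dots,\sigma t_r)=0\neq Z(0,\sigma t_1,\dots,\sigma t_r),
\]
so $\sigma a\neq0$.
\end{proof}

\subsection{Irredundant lists of rational functions}\label{sec:count}

Call a list $g_1,\dots,g_t\in\Q(\bx)$ \emph{irredundant} if
$g_i\notin\Q(g_1,\dots,g_{i-1})$ for every $i$. Call $g_i$ an \emph{algebraic
entry} if it is algebraic over $\Q(g_1,\dots,g_{i-1})$, and a
\emph{transcendental entry} otherwise. The next lemma is the core of the proof.
It assumes nothing about the degrees of the algebraic entries.

\begin{lemma}[Counting lemma]\label{lem:count}
Let $\delta\geq1$ be an integer. If all transcendental entries of an irredundant
list have degree at most $\delta$, then the list has at most $k\log(k\delta)$
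algebraic entries.
\end{lemma}

\begin{proof}
Go through $x_1,\dots,x_k$ and append to the list each variable that is not yet
in the field generated by the list. This preserves the hypotheses and loses no
algebraic entry. So we may assume that the list $g_1,\dots,g_t$ generates
$\Q(\bx)$, and hence has exactly $k$ transcendental entries. Let $\ell$ be the
number of algebraic entries.

Fix an integer $N\geq1$. Put $N_i=N$ if $g_i$ is a transcendental entry and
$N_i=2$ otherwise. In both cases $1,g_i,\dots,g_i^{N_i-1}$ are linearly
independent over $\Q(g_1,\dots,g_{i-1})$; in the second case this is
irredundancy. By induction along the list, the $2^\ell N^k$ monomials
\[
  g_1^{e_1}\cdots g_t^{e_t},\qquad 0\leq e_i<N_i,
\]
are linearly independent over $\Q$.

Write $g_i=a_i/b_i$ in lowest terms and multiply all these monomials by
$\prod_i b_i^{N_i-1}$. We get linearly independent polynomials
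$\prod_i a_i^{e_i}b_i^{N_i-1-e_i}$. Their degrees are less than $k\delta N+c$,
where $c$ is the sum of the degrees of the algebraic entries and does not depend
on $N$. There are at most $(k\delta N+c)^k$ monomials in $\bx$ of such degrees, so
\[
  2^\ell N^k\leq(k\delta N+c)^k.
\]
Dividing by $N^k$ and letting $N\to\infty$ gives $2^\ell\leq(k\delta)^k$.
\end{proof}

\subsection{The recursion and its depth}\label{sec:bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $s$ and $\sigma$ from Lemma~\ref{lem:shift}. As $F_s,\dots,F_k$ are
algebraically dependent, some $F_j$ with $s\leq j\leq k$ is algebraic over
$\Q(F_s,\dots,F_{j-1})$. Applying $\sigma^{n-j}$ shows that $F_n$ is algebraic
over $\Q(F_s,\dots,F_{n-1})$ for every $n\geq k$.

Thus in any list $F_s,\dots,F_m$ all entries of index at least $k$ are algebraic.
By Lemma~\ref{lem:iterate}, the transcendental entries have degree at most
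$\delta=(kD)^{k-1}$. If the list is irredundant, Lemma~\ref{lem:count} gives
\[
  m+1-k\leq k\log(k\delta)\leq k^2\log(kD).
\]

Choose the largest $m\geq s-1$ for which the list is irredundant, where $m=s-1$
stands for the empty list. We have $m\geq0$ even if $s=0$, because
$F_0=x_1\notin\Q$. By maximality $F_{m+1}\in\Q(F_s,\dots,F_m)$, that is,
\[
  F_{m+1}=\frac{U(F_s,\dots,F_m)}{V(F_s,\dots,F_m)}
  \qquad\text{with }V(F_s,\dots,F_m)\neq0
\]
for some $U,V\in\Q[y_s,\dots,y_m]$. Applying $\sigma^n$ raises every index by
$n$. It also keeps the denominator nonzero, since field homomorphisms are
injective. So $R=U/V$, regarded as an element of $\Q(y_0,\dots,y_m)$, works for
all $n\in\N$.
\end{proof}

\subsection{Comparison with the original proof}\label{sec:comparison}

The proof in~\cite{CDMP} studies the chain of fields $\Q(F_0,\dots,F_n)$ in two
stages. It first shows that the chain stabilises, using the theorem that
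subextensions of finitely generated field extensions are finitely generated. It
then bounds the length of the chain. To do so, it encloses the chain in a purely
transcendental subfield of $\Q(\bx)$ of the same transcendence degree
\cite[Lemma~15]{CDMP}, and applies a degree bound of M\"uller-Quade and
Steinwandt~\cite{MQS} to each generator of that subfield. Lemma~\ref{lem:count}
replaces all three imported results and does both stages at once.

The enclosing subfield is needed there because the chain may have transcendence
degree below $k$. Instead of shrinking the ambient field to fit the chain, we
lengthen the chain by appending variables. This costs nothing, as variables have
degree one.

The change also removes a gap, since an enclosing subfield need not exist in the
generality stated in \cite[Lemma~15]{CDMP}. There is a field $E$ of transcendence
degree two over $\Q$ that is not purely transcendental, although its extension
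$E(t_1,t_2,t_3)$ by three indeterminates is isomorphic to
$\Q(x_1,\dots,x_5)$~\cite{BCSS}. As $E$ is algebraically closed in
$E(t_1,t_2,t_3)$, the only subfield of transcendence degree two that contains $E$
is $E$ itself.

Finally, in~\cite{CDMP} the relation found at $n=0$ is shifted with its
denominator cleared, and it is not checked that the denominator stays nonzero.
Example~\eqref{eq:example} shows that this requires an argument, which is
supplied by Lemma~\ref{lem:shift}.

\section{Conclusion}

For symbolic initial values, the elimination of auxiliary sequences comes down to
one comparison of dimensions. No special property of $\Q$ was used, so
Theorem~\ref{thm:main} holds with the same proof over every field of coefficients.
The argument does not settle the conjecture of~\cite{CDMP} for numerical initial
values: a denominator that is nonzero in $\Q(\bx)$ may still vanish at a given
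point of $\Q^k$, as in \cite[Section~4.3]{CDMP}. We also do not know whether the
depth in Theorem~\ref{thm:main} can be bounded in terms of $k$ alone.

\end{document}
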